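\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{A short proof of random generation for finite associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sercombe and Shalev proved that two random elements of a finite associative algebra generate it with probability tending to $1$, under bounds on its radical and on the number of its simple factors. Their proof runs through a classification of maximal subalgebras. We give a short proof that uses only textbook algebra, and replaces the classification by one lemma that treats all irreducible subalgebras of a matrix algebra together. It works under weaker hypotheses and gives a rate of convergence. We also observe that the bound on the radical forces the algebra to be semisimple in the limit.
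\end{abstract}

\subjclass[2020]{Primary 16P10; Secondary 15B52}

\maketitle

\section{Introduction}

Two random elements of a large finite simple group are very likely to generate it \cite{D, KL, LS}. The corresponding fact for the algebra $M_n(q)$ of $n \times n$ matrices over $\F_q$ is due to Neumann and Praeger \cite{NP}. Kravchenko, Mazur and Petrenko \cite{KMP1, KMP2} obtained estimates and counting formulae for matrix algebras and their products, and Sercombe and Shalev \cite{SS} proved a limit theorem for a wider class of finite algebras. Our purpose is to give a simpler proof of this last result.

Throughout, $k=\F_q$. Algebras are finite, associative and unital $k$-algebras. Subalgebras contain the identity, and homomorphisms are $k$-linear and preserve the identity. For an algebra $A$, we write $A^{\times}$ for its unit group, $J(A)$ for its Jacobson radical, and $P(A)$ for the proportion of pairs $(x,y) \in A \times A$ that generate $A$ as a $k$-algebra. By Wedderburn's theorems,
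$$A/J(A) \cong \prod_{i=1}^r M_{n_i}(q^{m_i})$$
for some positive integers $r$, $n_i$, $m_i$. Put $n:=\min_i n_i$ and $m:=\min_i m_i$. Following \cite{SS}, we call $A$ \emph{bounded by $(c,\lambda)$} if
$$r \le \lambda c^{\min\{m,n\}/2} \quad \text{and} \quad |J(A)/J(A)^2| \le \lambda c^{\min\{m,n\}^2}.$$

\begin{thm}[{\cite[Theorem 1.1]{SS}}]\label{main}
Let $c>1$ and $\lambda>0$ be fixed, and let $A$ range over the $\F_q$-algebras, with $q>c$, that are bounded by $(c,\lambda)$. If any one of $n$, $m$, $q$ tends to infinity, then $P(A) \to 1$.
\end{thm}

We prove it in the following stronger form.

\begin{thm}\label{rate}
For $c>1$ and $\lambda>0$ there is a constant $K=K(c,\lambda)$ with the following property. If $q>c$ and $A$ is an $\F_q$-algebra such that
\begin{equation}\label{hyp}
r \le \lambda c^{mn/2} \quad \text{and} \quad |J(A)/J(A)^2| \le \lambda c^{mn},
\end{equation}
then $1-P(A) \le K(c/q)^{mn/4}$.
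\end{thm}

The proof in \cite{SS} starts from the classification of maximal subalgebras by Iovanov and Sistko \cite{IS}. With the help of the Wedderburn--Malcev, double centraliser and Skolem--Noether theorems, it lists their conjugacy classes: three families for a simple algebra, and then three for a general one. Indices of unit groups and a zeta function are then estimated family by family. The treatment of $M_n(q)$ in \cite[\S 7]{KMP1} also classifies maximal subalgebras, and $M_n(q^m)$ is reached in \cite[\S 3]{KMP2} by a separate analysis of subfields, followed by M\"obius inversion.

Two observations make this work unnecessary. The first is that a proper irreducible subalgebra of $S=M_n(q^m)$ has order at most $|S|^{1/2}$, and that these subalgebras, maximal or not, form at most $(mn)^2$ conjugacy classes. Both facts are read off from a single simple submodule of the natural module, with no division into cases. The second is that the hypothesis of Theorem \ref{main} forces $J(A)=0$ as soon as one of $n$, $m$, $q$ is large. So the theorem is really a statement about semisimple algebras. The price of the shorter argument is that it does not give the precise asymptotics for simple algebras found in \cite[Theorem 1.4]{SS}.

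Several ingredients are borrowed. The union bound over conjugates is the standard method of the subject, and the count of invariant subspaces is as in \cite{KMP1, SS}. The use of the Chinese Remainder Theorem for products can be found in \cite[Lemma 2.2]{FRS}; see also \cite[Proposition 2.12 and Theorem 6.1]{KMP1}. The closest earlier result to our Lemma \ref{irreducible} that we know is \cite[Proposition 3.3]{KMP2}, which determines the subrings that span a matrix algebra over its centre. Our proof of the lemma combines the translation argument from Clifford's theorem with the familiar device, from the proof of the Skolem--Noether theorem, of viewing embeddings as modules over a tensor product.

Section \ref{preliminaries} contains the lemma on irreducible subalgebras. Theorems \ref{main} and \ref{rate} are deduced from it in Section \ref{proofs}.

\section{Preliminaries}\label{preliminaries}

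We use Wedderburn's theorems (see \cite{R}) in the following form: an algebra with a faithful simple module is isomorphic to $M_d(q^e)$ for some $d,e \ge 1$, and its only simple module is then $(\F_{q^e})^d$, up to isomorphism. At least a quarter of the elements of such an algebra are units, since for every prime power $t$ we have
\begin{equation}\label{units}
\frac{|\GL_d(t)|}{|M_d(t)|}=\prod_{i=1}^d(1-t^{-i}) \ge \frac12\Big(1-\sum_{i \ge 2}2^{-i}\Big)=\frac14.
\end{equation}

Let $F=\F_{q^m}$, let $V=F^n$ and let $S=M_n(q^m)$, acting on $V$. A $k$-subalgebra of $S$ is \emph{irreducible} if the only $F$-subspaces of $V$ that it preserves are $0$ and $V$. An embedding of an algebra in $S$ is \emph{irreducible} if its image is.

\begin{lemma}\label{irreducible}
Let $C$ be an algebra that has an irreducible embedding in $S$.

$(i)$ $C \cong M_d(q^e)$ for some $d \le n$ and $e \le mn$, and $|S|$ is a power of $|C|$.

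$(ii)$ The irreducible embeddings of $C$ in $S$ form at most $m$ orbits under conjugation by $S^{\times}$.
\end{lemma}

\begin{proof}
$(i)$ Regard $C$ as an irreducible subalgebra of $S$, and let $U$ be a simple $C$-submodule of $V$. (It is a $k$-subspace, but need not be an $F$-subspace.) The $F$-span of $U$ is preserved by $C$, so
$$V=\sum_{a \in F^{\times}} aU.$$
Each $aU$ is a $C$-module isomorphic to $U$, and hence $V \cong U^s$ for some $s$. As $V$ is faithful, so is $U$. Therefore $C \cong M_d(q^e)$ and $U \cong (\F_{q^e})^d$ for some $d$ and $e$. In particular $|C|=|U|^d$, and $e \le mn$ because $|U| \le |V|$.

The images of the $d$ diagonal matrix units of $C$ are $F$-subspaces whose direct sum is $V$, and the other matrix units give $F$-isomorphisms between them. So $d$ divides $n$, and
$$|S|=|V|^n=|U|^{sn}=|C|^{s(n/d)}.$$

$(ii)$ An irreducible embedding $\varphi:C \to S$ turns $V$ into a simple module $V_{\varphi}$ for $F \otimes_k C$, with $a \otimes z$ acting as $a\varphi(z)$. Since $U$ is the only simple $C$-module, there is an injective $C$-module map $\iota:U \to V_{\varphi}$. The map $a \otimes u \mapsto a\iota(u)$ then exhibits $V_{\varphi}$ as a quotient of the $(F \otimes_k C)$-module $F \otimes_k U$, which does not depend on $\varphi$.

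This module has length at most $m$, because its restriction to $C$ is $U^m$. By the Jordan--H\"older theorem, the modules $V_{\varphi}$ fall into at most $m$ isomorphism classes. Finally, an isomorphism $V_{\varphi} \to V_{\psi}$ is an element of $\GL_n(F)=S^{\times}$ that conjugates $\varphi$ to $\psi$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rate}}\label{proofs}

We begin with simple algebras, keeping the notation of Section \ref{preliminaries}.

\begin{lemma}\label{simple}
Let $S=M_n(q^m)$ and $N=mn$. Then $1-P(S) \le 8N^2q^{-N/2}$.
\end{lemma}

\begin{proof}
Put $t=q^m$, and choose $x,y \in S$ uniformly and independently. If they do not generate $S$, then either they preserve a common $F$-subspace of some dimension $0<l<n$, or they generate a proper irreducible subalgebra.

By counting ordered bases and using \eqref{units}, we see that $V$ has at most $t^{nl}/|\GL_l(t)| \le 4t^{l(n-l)}$ subspaces of dimension $l$. Each is preserved by both $x$ and $y$ with probability $t^{-2l(n-l)}$. Since $l(n-l) \ge n/2$, the first event has probability at most $4nt^{-n/2}=4nq^{-N/2}$.

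By Lemma \ref{irreducible}, the proper irreducible subalgebras have at most $n \cdot mn$ isomorphism types, and so form at most $n \cdot mn \cdot m=N^2$ conjugacy classes. Let $B$ be one of these subalgebras. It has at most $|S^{\times}|/|B^{\times}| \le 4|S|/|B|$ conjugates, by \eqref{units}, and $|B| \le |S|^{1/2}$ because $|S|$ is a power of $|B|$. The probability that some conjugate of $B$ contains both $x$ and $y$ is therefore at most
$$\frac{4|S|}{|B|}\cdot\frac{|B|^2}{|S|^2} \le 4|S|^{-1/2} \le 4q^{-N/2}.$$
So the second event has probability at most $4N^2q^{-N/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $\delta=c/q$. Since $q$ is an integer greater than $c$, we have
\begin{equation}\label{gap}
\delta \le \gamma:=\frac{c}{\lfloor c \rfloor+1}<1.
\end{equation}
We take $K=\lambda+(8\lambda+\lambda^2)\sup_{N \ge 1}N^2\gamma^{N/4}$, which is finite and depends only on $c$ and $\lambda$. Write $N_i=m_in_i$, so that $N_i \ge mn$ for every $i$.

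Suppose first that $J(A) \ne 0$. As $J(A)$ is nilpotent, the left $A$-module $J(A)/J(A)^2$ is non-zero. It therefore contains a simple $A$-module, which has order $q^{N_i}$ for some $i$. Now \eqref{hyp} gives $q^{mn} \le \lambda c^{mn}$, that is,
\begin{equation}\label{radical}
\lambda\delta^{mn} \ge 1.
\end{equation}
Hence $K\delta^{mn/4} \ge 1$, and the required bound holds trivially.

We may thus assume that $A=\prod_{i=1}^r S_i$, where $S_i=M_{n_i}(q^{m_i})$. Choose $x=(x_i)$ and $y=(y_i)$ in $A$ uniformly and independently, and let $B$ be the subalgebra that they generate. If the projections $B \to S_i$ are all surjective and have distinct kernels, then these kernels are distinct maximal ideals of $B$, and $B=A$ by the Chinese Remainder Theorem. So if $B \ne A$, then for some $i$ one of the following holds:
\begin{itemize}
\item[(a)] $x_i$ and $y_i$ do not generate $S_i$;
\item[(b)] $(x_i,y_i)=(\theta(x_j),\theta(y_j))$ for some $j \ne i$ and some isomorphism $\theta:S_j \to S_i$.
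\end{itemize}
Lemma \ref{simple} bounds the probability of (a). In (b) there are fewer than $r$ choices for $j$ and, by Lemma \ref{irreducible}$(ii)$, at most $m_i|S_i|$ choices for $\theta$. For each choice the equality holds with probability $|S_i|^{-2}$. So (b) has probability at most $rm_i/|S_i| \le rN_iq^{-N_i}$, and
$$1-P(A) \le \sum_{i=1}^r\big(8N_i^2q^{-N_i/2}+rN_iq^{-N_i}\big).$$
Let $N$ be the value of $N_i$ in a largest term of this sum. Then $r \le \lambda c^{N/2}$ by \eqref{hyp}, and so
$$1-P(A) \le 8\lambda N^2\delta^{N/2}+\lambda^2N\delta^{N} \le (8\lambda+\lambda^2)N^2\gamma^{N/4}\,\delta^{N/4} \le K\delta^{mn/4},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\min\{m,n\} \le \min\{m,n\}^2 \le mn$, so an algebra that is bounded by $(c,\lambda)$ satisfies \eqref{hyp}. By \eqref{gap},
$$(c/q)^{mn} \le \min\{\gamma^{mn},\, c/q\},$$
and this tends to $0$ when any one of $n$, $m$, $q$ tends to infinity, however the other two vary. Now apply Theorem \ref{rate}.
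\end{proof}

The same limit shows that \eqref{radical} eventually fails. This justifies the remark in the introduction that the algebras in Theorem \ref{main} are eventually semisimple.

\begin{thebibliography}{99}

\bibitem{D} J.D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. \textbf{110} (1969), 199--205.

\bibitem{FRS} U. First, Z. Reichstein and S. Salazar, \emph{On the number of generators of a separable algebra over a finite field}, arXiv:1709.06982.

\bibitem{IS} M.C. Iovanov and A. Sistko, \emph{Maximal subalgebras of finite-dimensional algebras}, Forum Math. \textbf{31} (2019), 1283--1304.

\bibitem{KL} W.M. Kantor and A. Lubotzky, \emph{The probability of generating a finite classical group}, Geom. Dedicata \textbf{36} (1990), 67--87.

\bibitem{KMP1} R.V. Kravchenko, M. Mazur and B.V. Petrenko, \emph{On the smallest number of generators and the probability of generating an algebra}, Algebra Number Theory \textbf{6} (2012), 243--291.

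\bibitem{KMP2} R.V. Kravchenko, M. Mazur and B.V. Petrenko, \emph{Generators of maximal orders}, J. Algebra \textbf{426} (2015), 32--50. Numbering as in arXiv:1406.6465.

\bibitem{LS} M.W. Liebeck and A. Shalev, \emph{The probability of generating a finite simple group}, Geom. Dedicata \textbf{56} (1995), 103--113.

\bibitem{NP} P.M. Neumann and C.E. Praeger, \emph{Cyclic matrices over finite fields}, J. London Math. Soc. (2) \textbf{52} (1995), 263--284.

\bibitem{R} L.H. Rowen, \emph{Ring Theory}, Vols. I and II, Academic Press, Boston, 1988.

\bibitem{SS} D. Sercombe and A. Shalev, \emph{Random generation of associative algebras}, J. London Math. Soc. (2) \textbf{109} (2024). Statements and numbering as in arXiv:2009.01115.

\end{thebibliography}

\end{document}
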